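# Exact outage asymptotics of linear MIMO receivers, and the MMSE diversity at the critical rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Caire and Moustakas found the diversity–multiplexing tradeoff of linear MIMO receivers. Later work found the fixed-rate diversity of the MMSE receiver, except at the rates $R_m=M\log_2(M/m)$ where it jumps. We determine the MMSE outage probability up to a factor $1+o(1)$, for all antenna numbers and any dependence of the rate on the SNR. At $R_m$ the diversity is
$$\min\Big\{2m(m+N-M)+\tfrac{M-1}2,\ (m+1)(m+1+N-M)\Big\},$$
and a logarithmic factor appears exactly when the two terms are equal. This value can be a half-integer, and it differs from the published formula at every jump. We also prove a two-sided estimate that is uniform in rate and SNR and holds for a broad class of fading laws.

## 1. The problem and previous results

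There are $M\ge2$ transmit and $N\ge1$ receive antennas. Unless stated otherwise, $H\in\mathbb C^{N\times M}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. For SNR $\rho$ and rate $R>0$, put
$$s=\rho/M,\qquad q=2^{R/M},\qquad \tau=M/q\in(0,M),\qquad \Sigma=(I+sH^*H)^{-1}.$$
The SINR of stream $k$ is $\gamma_k=1/\Sigma_{kk}-1$ for the MMSE receiver. For the zero-forcing (ZF) receiver, which needs $N\ge M$, it is $\gamma_k=s/[(H^*H)^{-1}]_{kk}$.

With *joint coding* across antennas, outage means $\sum_k\log_2(1+\gamma_k)\le R$. With *separate coding* (pure spatial multiplexing), it means $\min_k\log_2(1+\gamma_k)\le R/M$. Our main object is the MMSE outage probability with joint coding,
$$P=\Pr\big(G(\Sigma)\ge\tau\big),\qquad G(A):=M\Big(\prod_kA_{kk}\Big)^{1/M}.$$
The *diversity* is $d=-\lim_{\rho\to\infty}\ln P/\ln\rho$.

Write $x_\pm=\max(\pm x,0)$, and set
$$m_0=(M-N)_+,\qquad D_m=m(m+N-M).$$
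An integer $m$ is *critical* if $\max(1,m_0)\le m\le M-1$. The corresponding critical rate $R_m=M\log_2(M/m)$ is the rate at which $\tau=m$.

**Previous results.**

* Kumar, Caire and Moustakas [1, Theorem 1] treat $N\ge M$ and $R=r\log_2\rho$. For $r>0$ they prove that the outage exponent is $(N-M+1)(1-r/M)_+$, for both receivers and both coding schemes. They also give a heuristic for the fixed-rate MMSE diversity. Hedayat and Nosratinia [2] had studied very low and very high fixed rates.
* Mehana and Nosratinia [3], and Dupuy and Loubaton [4] for $N\ge M$, establish $d=D_m$ for fixed $\tau\in(m-1,m)$, where $m_0<m\le M$.
* The critical rates are excluded in [4]. The main formula of [3] assigns them the value $D_m$. However, the proof of the outage lower bound in [3] notes that the bounds do not meet there. It gives only $D_m\le d\le D_{m+1}$.

These results concern exponents. Finer asymptotics are known for the SINR of a single stream [5] and for the mean sum rate [6], but neither determines $P$. We know of no earlier determination of the critical-rate diversity, or of the leading term of $P$ for general $M,N$.

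## 2. New results

We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The antenna numbers are fixed throughout.

### 2.1 Growing rates

The first theorem replaces the exponent in [1, Theorem 1] by a closed-form equivalent.

**Theorem 1.** Let $N\ge M$ and $n=N-M+1$. Suppose $R\to\infty$ and $2^{R/M}/\rho\to0$. This includes $R=r\log_2\rho$ with $0<r<M$. For both the MMSE and the ZF receiver,
$$P_{\rm joint}\sim\frac{\Gamma\!\left(\frac{N+1}{M}\right)^{M}}{(n!)^2}\left(\frac{M2^{R/M}}{\rho}\right)^{n},\qquad
P_{\rm sep}\sim\frac1{n!}\sum_{k=1}^M\binom Mk\frac{(-1)^{k-1}}{k^{n}}\left(\frac{M2^{R/M}}{\rho}\right)^{n}.$$

For $M=N$, joint coding therefore gains the SNR factor $(1+\frac12+\dots+\frac1M)/\Gamma(1+\frac1M)^M$. For $M=2$ this is $6/\pi$, about 2.8 dB. It is the high-rate limit of the horizontal shift observed numerically in [1].

### 2.2 All rates

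Let $a=|N-M|$ and $h=(M-1)/2$. On $\{0<x_1<\dots<x_k\}$ define
$$\nu_{k,c}(dx)=\prod_ix_i^c\prod_{i<j}(x_j-x_i)^2\,dx,\qquad Z_{k,c}=\int\exp\Big(-\sum_i x_i\Big)\nu_{k,c}(dx)=\prod_{j=0}^{k-1}j!\,(j+c)!.$$
The measure $\nu_{k,c}$ is homogeneous of degree $k(k+c)$. For $k=0$ it is a unit point mass.

Let $U$ be a Haar unitary $M\times M$ matrix. For $e\in[0,\infty)^M$ put
$$\psi(e,\tau)=\Pr\big(G(U\operatorname{diag}(e)U^*)\ge\tau\big).$$
For $m_0\le m\le M$, with $\ell=m-m_0$, define
$$B_m=\frac{Z_{M-m,\,N-M+2m}}{Z_{M-m_0,\,a}},\qquad K_m(\tau)=B_m\int\psi(e(x),\tau)\,\nu_{\ell,a}(dx).$$
Here $e(x)=\big(1^{m_0},\frac1{1+x_1},\dots,\frac1{1+x_\ell},0^{M-m}\big)$, and the superscripts denote repetition.

For critical $m$ we need two more objects.

* $S_m=\operatorname{tr}(\tilde H^*\tilde H)^{-1}$, where $\tilde H$ is $(N+m)\times(M-m)$ with i.i.d. $\mathcal{CN}(0,1)$ entries.
* $\varphi_m$ is the density at $(\frac mM,\dots,\frac mM)$ of the diagonal of a uniformly random rank-$m$ orthogonal projection of $\mathbb C^M$. The reference measure is Euclidean volume on $\{\sum_k y_k=m\}$. The proof of Lemma 3 shows that $0<\varphi_m<\infty$. For example, $\varphi_1=\varphi_{M-1}=(M-1)!/\sqrt M$.

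Finally, put
$$\kappa=D_m+h,\qquad b=D_{m+1}-D_m=N-M+2m+1\ge2,$$
$$A_m=\frac{B_m\,Z_{\ell,a}\,\varphi_m\,(2\pi m/M)^h}{\Gamma(\kappa+1)},\qquad c_m=\frac{(N+m)!}{(M-m-1)!\,(b!)^2}.$$

**Theorem 2.** Let $s\to\infty$ and $\tau\to\tau_0\in[0,M]$ along any sequence.

**(a)** Suppose $m_0<m\le M$ and $m-1<\tau_0<m$, or suppose $m=m_0$ and $\tau_0<m_0$. Then $0<K_m(\tau_0)<\infty$ and
$$P\sim K_m(\tau_0)\,s^{-D_m}.$$

**(b)** If $\tau_0=M$, then $P\sim\frac1{(MN)!}\big(\frac{M-\tau}{s}\big)^{MN}$.

**(c)** Suppose $\tau_0=m$ is critical. Put $t=s(\tau-m)$, which need not be bounded. Then
$$P\sim\begin{cases}
A_m\,s^{-D_m-\kappa}\;\mathbb E(S_m-t)_+^{\kappa}, & \kappa<b,\\[4pt]
A_m\,s^{-D_{m+1}}\Big(t_-^{\,b}+b\,c_m\ln\dfrac{s}{1+|t|}\Big), & \kappa=b,\\[8pt]
A_m\,t_-^{\,\kappa}\,s^{-D_m-\kappa}+K_{m+1}(m)\,s^{-D_{m+1}}, & \kappa>b.
\end{cases}$$
The expectation in the first case and $K_{m+1}(m)$ in the third case are finite and positive.

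**(d)** Suppose $\tau_0=0$ and $N\ge M$. If $s\tau\to\infty$, Theorem 1 applies. If $s\tau\to c<\infty$, then $P\to\Pr\big(G((H^*H)^{-1})\ge c\big)>0$.

The cases are exhaustive: every sequence with $s\to\infty$ has a subsequence covered by one of them.

### 2.3 A uniform estimate for general fading

Call a probability density $f$ on $\mathbb C^{N\times M}$ *admissible* if both of the following hold:

* $f$ is bounded below by a positive constant near $0$;
* $f(H)\le\bar f(\|H\|_F)$ for some bounded nonincreasing $\bar f$ with $\int\bar f(\|H\|_F)\,dH<\infty$.

Every nondegenerate Gaussian law is admissible. This covers correlated Rayleigh and Rician fading with nonsingular covariance.

Let $m$ be an integer nearest to $\tau$, with either choice allowed in a tie. Define
$$F(s,\tau)=\begin{cases}
1,& m<m_0,\\
(1+s\tau)^{-D_1},& m=m_0=0,\\
(m-\tau)_+^{\kappa}\,s^{-D_m}+s^{-D_{m+1}}\displaystyle\int_{|\tau-m|+1/s}^{2}y^{\kappa-b-1}\,dy,& m\text{ critical},\\
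\big((M-\tau)/s\big)^{MN},& m=M.
\end{cases}$$

**Theorem 3.** If $H$ has an admissible density $f$, there is a constant $C=C(M,N,f)$ such that
$$C^{-1}F(s,\tau)\le P\le C\,F(s,\tau)\qquad\text{for all }s\ge1\text{ and all }R>0.$$

**Corollary 4.** Let the fading be admissible and let $m$ be critical. At $R=R_m$,
$$d=\min\Big\{2D_m+\frac{M-1}{2},\ D_{m+1}\Big\}.$$
More precisely, $P\asymp\rho^{-d}\ln\rho$ if the two terms are equal, and $P\asymp\rho^{-d}$ otherwise. For $\theta>0$,
$$d=\begin{cases}D_m+\min\{\theta\kappa,\ \kappa,\ b\}&\text{along }R=R_m+\rho^{-\theta},\\ D_{m+1}-(b-\kappa)_+\min\{\theta,1\}&\text{along }R=R_m-\rho^{-\theta}.\end{cases}$$

In particular $d>D_m$ at every critical rate, so the formula of [3] fails at each of them. Here are some examples.

| $M=N$ | $R$ (bits) | Previous bounds | Order of $P$ |
|---|---|---|---|
| 2 | $2$ | $1\le d\le4$ | $\rho^{-5/2}$ |
| 3 | $3\log_23$ | $1\le d\le4$ | $\rho^{-3}$ |
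| 3 | $3\log_2(3/2)$ | $4\le d\le9$ | $\rho^{-9}\ln\rho$ |
| 4 | $8$ | $1\le d\le4$ | $\rho^{-7/2}$ |
| 4 | $4$ | $4\le d\le9$ | $\rho^{-9}$ |

In the first row, with i.i.d. Rayleigh fading, $A_1=4\sqrt2/3$ and $\mathbb ES_1^{3/2}=\sqrt\pi/4$. Hence $P\sim\frac{8\sqrt\pi}{3}\rho^{-5/2}$.

**Outline of the critical case.** Outage requires $\operatorname{tr}\Sigma\ge\tau=m$. The $m$ weakest modes contribute at most $m$ to the trace, so the only slack is the contribution $y$ of the other modes. Three things must then happen:

* The other modes supply a slack $y\in[1/s,1]$, at a cost of about $(sy)^{-b}$.
* The $m$ weakest eigenvalues are $O(y/s)$, at a cost of $(y/s)^{D_m}$.
* The diagonal of $\Sigma$ is constant to within $\sqrt y$, at a cost of $y^{h}$.

The product is $s^{-D_{m+1}}y^{\kappa-b}$, which explains the three regimes. The last factor comes from the eigenvectors, so the trace bound used in [1, 3, 4] cannot detect it.

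## 3. Three lemmas

We use the standard description of the complex Wishart law; see, for example, [7]. In distribution, $H^*H=U\operatorname{diag}(\lambda)U^*$, with $U$ Haar and independent of $\lambda_1\le\dots\le\lambda_M$. The first $m_0$ eigenvalues vanish. The others have law $Z_{M-m_0,a}^{-1}\exp(-\sum_i\lambda_i)\,\nu_{M-m_0,a}(d\lambda)$.

**Lemma 1 (splitting the spectrum).** Let $M,N\ge1$, $m_0\le m\le M$, $\ell=m-m_0$ and $\sigma>0$. Let $\mu_1<\dots<\mu_{M-m}$ be the eigenvalues of $\tilde H^*\tilde H$, where $\tilde H$ is standard Gaussian of size $(N+m)\times(M-m)$ and independent of $U$. For every Borel set $\mathcal E$,
$$\Pr(H^*H\in\mathcal E)=B_m\sigma^{-D_m}\,\mathbb E\int \mathbf 1_{\mathcal E}\big(U\operatorname{diag}(0^{m_0},x/\sigma,\mu)U^*\big)\,J_\sigma(x,\mu)\,\nu_{\ell,a}(dx),\tag{1}$$
where
$$J_\sigma(x,\mu)=\exp\Big(-\sum_i\frac{x_i}\sigma\Big)\prod_{i,j}\Big(1-\frac{x_i}{\sigma\mu_j}\Big)_+^2.$$
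Moreover $0\le J_\sigma\le1$, and $J_\sigma\to1$ pointwise as $\sigma\to\infty$.

*Proof.* Substitute $\lambda_{m_0+i}=x_i/\sigma$ and $\lambda_{m+j}=\mu_j$. The cross terms of the squared Vandermonde product equal
$$\prod_j\mu_j^{2\ell}\prod_{i,j}\Big(1-\frac{x_i}{\sigma\mu_j}\Big)^2.$$
The positive parts in $J_\sigma$ encode the ordering constraint $x_\ell/\sigma<\mu_1$. Finally, $a+2\ell=N-M+2m$ and $\ell(\ell+a)=D_m$. ∎

For $N\ge M$, $m=1$ and $n=N-M+1$, the product formula for $Z$ gives
$$\nu_{1,a}(dx)=x^{n-1}dx,\qquad \frac{B_1}{n}=\frac{N!}{(M-1)!\,(n!)^2}.\tag{2}$$

**Lemma 2 (the tail of $S_m$).** Let $m$ be critical, let $p=M-m$, and put $\bar F(u)=\Pr(S_m>u)$. Then:

1. $\bar F(u)\sim c_mu^{-b}$ as $u\to\infty$. Hence $\bar F(u)\asymp(1+u)^{-b}$ on $[0,\infty)$.
2. $\bar F(u/\beta)\ge\beta^{p(N+m)}\bar F(u)$ for $0<\beta<1$ and all real $u$.

*Proof.* For part 1, apply (1) to $\tilde H$ with index $1$ and $\sigma=u$. The dimensions $(M,N)$ become $(p,N+m)$, so $n$ becomes $b$. The smallest eigenvalue is $x/u$. The event $S_m>u$ forces $x<p$, and its indicator tends to $\mathbf 1_{x<1}$ for $x\neq1$. Dominated convergence and (2) give the claim.

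For part 2, substitute $\mu=\beta\mu'$ in the eigenvalue integral for $\bar F(u/\beta)$. The measure $\nu_{p,N+m-p}$ contributes the factor $\beta^{p(N+m)}$, and $\exp(-\beta\sum\mu_j')\ge\exp(-\sum\mu_j')$. ∎

The third lemma uses the following published facts.

* **(F1)** (Baryshnikov [8].) If $e$ has distinct entries, the array of eigenvalues of the leading principal submatrices of $U\operatorname{diag}(e)U^*$ is uniformly distributed on the Gelfand–Tsetlin polytope. This is the convex polytope of interlacing arrays with top row $e$.
* **(F2)** (Prékopa and Borell; see [9].) The uniform law on a convex body is log-concave. Affine images and weak limits of log-concave probability measures are log-concave. Such a measure has a log-concave density unless it is carried by a hyperplane.
* **(F3)** (Schuhmacher, Hüsler and Dümbgen [10, Theorem 2.1(i)].) Suppose laws with log-concave densities $f_j$ converge weakly to a law with log-concave density $f$. Then $f_j\to f$ uniformly on every closed set of continuity points of $f$.

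The log-concavity derived below is a known instance of the log-concavity of Duistermaat–Heckman measures, due to Okounkov and Graham [11].

**Lemma 3 (the eigenvectors).** Let $e\in[0,\infty)^M$ be nonconstant, let $T=\sum_ie_i$, and let $\tau\ge0$.

1. $\psi$ is continuous at $(e,\tau)$. It is positive there if $\tau<T$, and zero if $\tau\ge T$.
2. Let $1\le m\le M-1$ and $e^{(m)}=(1^m,0^{M-m})$. As $(e,\tau)\to(e^{(m)},m)$,
$$\psi(e,\tau)=(\omega_m+o(1))\,(T-\tau)_+^h,\qquad \omega_m=\frac{\varphi_m(2\pi m/M)^h}{\Gamma(h+1)}.$$

*Proof.* Let $X$ be the diagonal of $U\operatorname{diag}(e)U^*$ minus $(T/M,\dots,T/M)$. It takes values in $\mathcal V=\{z\in\mathbb R^M:\sum z_k=0\}$, which has dimension $2h$.

Each diagonal entry is the difference of the traces of two consecutive leading submatrices. So $X$ is an affine function of the array in (F1). By (F2), its law is log-concave when $e$ has distinct entries. Taking weak limits extends this to every $e$.

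The law of $X$ is invariant under permutations of the coordinates. Hence its mean is $0$, and its covariance is a multiple of the identity on $\mathcal V$. The multiple is nonzero, because $X\ne0$ for $U$ near $I$. Thus $X$ has a log-concave density $f_e$ on $\mathcal V$. The mean $0$ lies in the interior of the convex support, so $f_e$ is positive and continuous near $0$. By definition, $f_{e^{(m)}}(0)=\varphi_m$.

On the compact simplex $\{z\in\mathcal V:z_k\ge-1/M\text{ for all }k\}$, define $g(z)=\prod_k(1+Mz_k)^{1/M}$. Then
$$G(U\operatorname{diag}(e)U^*)=T\,g(X/T).$$
By the AM–GM inequality, $g\le1$, with equality only at $0$. Since $g^M$ is a nonconstant polynomial on $\mathcal V$ and $X$ has a density, $Tg(X/T)$ has no atoms. This gives the continuity of $\psi$, by bounded convergence, and gives $\psi=0$ for $\tau\ge T$. Positivity for $\tau<T$ follows from $f_e>0$ near $0$.

For part 2 we may assume $\tau<T$. We have $g(z)=1-\frac M2|z|^2+O(|z|^3)$, and $0$ is the unique maximizer of $g$. So, as $\tau/T\to1$, the set $\{z:Tg(z/T)\ge\tau\}$ lies between two balls centred at $0$ with radii
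$$(1\pm o(1))\sqrt{2T(T-\tau)/M}.$$
The law of $X$ is weakly continuous in $e$. By (F3), $f_e=\varphi_m+o(1)$ uniformly on these shrinking balls. A ball of radius $r$ in $\mathcal V$ has volume $\pi^hr^{2h}/\Gamma(h+1)$, and $T\to m$. The formula follows. ∎

For the MMSE outage event, (1) with $\sigma=s$ becomes
$$P=B_ms^{-D_m}\,\mathbb E\int\psi\big(e_s(x,\mu),\tau\big)\,J_s(x,\mu)\,\nu_{\ell,a}(dx),\tag{3}$$
where
$$e_s(x,\mu)=\Big(1^{m_0},\ \big(\tfrac1{1+x_i}\big)_{i\le\ell},\ \big(\tfrac1{1+s\mu_j}\big)_{j\le M-m}\Big).$$
This vector is nonconstant wherever $J_s>0$. As $s\to\infty$ it tends to $e(x)$, which is nonconstant when $m\ge1$.

## 4. Proofs away from the critical rates

### Proof of Theorem 1

Apply (1) with $m=1$ and $\sigma=s/q\to\infty$. Put $w_k=|U_{k1}|^2$. Let $\chi=1$ for MMSE and $\chi=0$ for ZF. Then
$$\frac{1+\gamma_k}{q}=\frac{1-\chi}{q}+\Bigg(\frac{w_k}{x+\chi/q}+\sum_{j=1}^{M-1}\frac{|U_{k,j+1}|^2}{\sigma\mu_j+\chi/q}\Bigg)^{-1}.$$
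Where $J_\sigma>0$ we have $\sigma\mu_j>x$ for all $j$, so the right side is at least $x$. Either kind of outage therefore forces $x\le1$.

The right side tends to $x/w_k$. Hence the outage indicator converges almost everywhere to $\mathbf 1_{x<\Phi(w)}$. Here $\Phi(w)=(\prod_kw_k)^{1/M}$ for joint coding, and $\Phi(w)=\max_kw_k$ for separate coding. By dominated convergence, the outage probability is asymptotic to
$$\frac{B_1}{n}\,\sigma^{-n}\,\mathbb E\,\Phi(w)^n.$$

Let $\xi_1,\dots,\xi_M$ be i.i.d. exponential variables of mean $1$. The vector $\xi/\sum_k\xi_k$ has the law of $w$ and is independent of $\sum_k\xi_k$. Also $\mathbb E(\sum_k\xi_k)^n=N!/(M-1)!$. Since $\Phi$ is homogeneous of degree one, (2) shows that the constant equals $\mathbb E\,\Phi(\xi)^n/(n!)^2$.

For joint coding, $\mathbb E\,\Phi(\xi)^n=\Gamma(1+n/M)^M$, and $1+n/M=(N+1)/M$. For separate coding,
$$\mathbb E\,\Phi(\xi)^n=\int_0^\infty nu^{n-1}\big(1-(1-\exp(-u))^M\big)\,du=n!\sum_{k=1}^M\binom Mk\frac{(-1)^{k-1}}{k^n}.\qquad∎$$

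### Proof of Theorem 2(a)

Use (3). If $m>m_0$, then wherever $J_s>0$ the entries of $e_s$ sum to at most $m-1+M/(1+x_\ell)$. The same holds for $e(x)$. Since $\tau_0>m-1$, Lemma 3(1) eventually confines the integrals in (3) and in $K_m(\tau_0)$ to a fixed bounded set of $x$. If $m=m_0$, there is no $x$-integration.

In both cases, continuity of $\psi$ and dominated convergence give $s^{D_m}P\to K_m(\tau_0)<\infty$. For small $x$, the entries of $e(x)$ sum to more than $\tau_0$. Hence $K_m(\tau_0)>0$ by Lemma 3(1). ∎

### Proof of Theorem 2(b)

Put $\epsilon=M-\tau\to0$ and $z=s\|H\|_F^2$. On one side,
$$M-G(\Sigma)\ge M-\operatorname{tr}\Sigma=\sum_i\frac{s\lambda_i}{1+s\lambda_i}\ge\frac z{1+z}.$$
On the other side, $\Sigma_{kk}\ge1/(\Sigma^{-1})_{kk}$ and AM–GM give $G(\Sigma)\ge M/(1+z/M)\ge M-z$. Therefore
$$\Pr(z\le\epsilon)\le P\le\Pr\big(z\le\epsilon/(1-\epsilon)\big).$$
The claim follows because $\|H\|_F^2$ has the Gamma law with shape $MN$. ∎

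### Proof of Theorem 2(d)

Since $q/s=M/(s\tau)$, the first case is Theorem 1.

For the second case, $sG(\Sigma)\to G((H^*H)^{-1})$ almost surely. The limit is $\|H\|_F^{-2}$ times a positive function of $H/\|H\|_F$, and these two factors are independent. So the limit has no atoms and has unbounded support, which proves the claim. ∎

## 5. The critical rates: proof of Theorem 2(c)

Let $\delta=\tau-m\to0$, so that $t=s\delta=o(s)$. In the notation of Lemma 1 with index $m$, put $p=M-m\le M-1$ and
$$S=\sum_{j=1}^p\frac1{\mu_j},\qquad Y=\sum_{j=1}^p\frac1{1+s\mu_j}.$$
Then $S$ has the law of $S_m$. Since $1/\mu_j\le S$ for each $j$,
$$\frac{S}{1+S/s}\le sY\le S.\tag{4}$$

Fix a large $L\ge4M$. Write $P=P'+P''$, where $P'$ is the probability of outage together with $s\lambda_{m+1}\ge L$, and $P''$ is the probability of outage together with $s\lambda_{m+1}<L$. We always let $s\to\infty$ before $L\to\infty$.

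### Step 1. The term $P''$

Apply Lemma 1 with index $m+1$ and $\sigma=s$. The restriction $s\lambda_{m+1}<L$ becomes $x_{\ell+1}<L$, which defines a bounded set. Dominated convergence gives
$$s^{D_{m+1}}P''\longrightarrow K^{(L)}:=B_{m+1}\int_{x_{\ell+1}<L}\psi(e(x),m)\,\nu_{\ell+1,a}(dx).\tag{5}$$
Here $e(x)$ is the vector belonging to index $m+1$. By Lemma 3(1), $0<K^{(L)}<\infty$. As $L\to\infty$, $K^{(L)}$ increases to $K_{m+1}(m)\in(0,\infty]$.

### Step 2. The term $P'$

This is (3) restricted to $s\mu_1\ge L$. Take $s\ge1$ large enough that $|\delta|\le1/L$. Put
$$y=Y-\delta\le \frac ML,\qquad V(x)=\sum_{i=1}^\ell\frac{x_i}{1+x_i}.$$
The entries of $e_s(x,\mu)$ sum to $T=m-V+Y$, so $T-\tau=y-V$. The integrand therefore vanishes unless $V<y$.

If $V<y$, then $x_i/(1+x_i)<M/L$ for every $i$. This has three consequences:

* $(e_s,\tau)$ is within $O(1/L)$ of $(e^{(m)},m)$, so Lemma 3(2) applies uniformly;
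* $J_s=1-O(1/L)$;
* $V\ge(1-M/L)\sum_ix_i$.

Also $V\le\sum_ix_i$ always. Hence, for all $x$,
$$\Big(y-\sum_ix_i\Big)_+\le(y-V)_+\le\Big(y-(1-M/L)\sum_ix_i\Big)_+.\tag{6}$$

Next,
$$\int\Big(y-\sum_ix_i\Big)_+^h\,\nu_{\ell,a}(dx)=Z_{\ell,a}\frac{\Gamma(h+1)}{\Gamma(\kappa+1)}\,y_+^{\kappa}.\tag{7}$$
Indeed, by homogeneity the left side is a constant times $y_+^{h+D_m}$. Multiplying by $\exp(-y)$ and integrating over $y>0$ identifies the constant. For the upper bound in (6), the corresponding integral is larger by the factor $(1-M/L)^{-D_m}$.

Insert Lemma 3(2), (6) and (7) into (3). Note that $B_m\omega_mZ_{\ell,a}\Gamma(h+1)/\Gamma(\kappa+1)=A_m$. We obtain numbers $\epsilon_L$, tending to $0$ as $L\to\infty$, such that for each large fixed $L$ and all large $s$,
$$(1-\epsilon_L)A_ms^{-D_m-\kappa}Q_L\le P'\le(1+\epsilon_L)A_ms^{-D_m-\kappa}Q_L,\tag{8}$$
where
$$Q_L=\mathbb E\big[(sY-t)_+^\kappa\,;\ s\mu_1\ge L\big].$$
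On the event $s\mu_1\ge L$ we have
$$sY\le S\le Ms/L\le s.\tag{9}$$

### Step 3. The case $\kappa>b$

Lemma 2(1) gives
$$\mathbb E[S^\kappa;\,S\le Ms/L]\le\kappa\int_0^{Ms/L}u^{\kappa-1}\bar F(u)\,du\le C(s/L)^{\kappa-b}.$$
We have $t_-\le(sY-t)_+\le t_-+S$. For each $\eta>0$ there is $C_\eta$ with $(t_-+S)^\kappa\le(1+\eta)t_-^\kappa+C_\eta S^\kappa$. Using (9) and $\Pr(s\mu_1\ge L)\to1$, we get
$$(1-o(1))\,t_-^\kappa\le Q_L\le(1+\eta)\,t_-^\kappa+C'_\eta\,(s/L)^{\kappa-b},\tag{10}$$
with $C'_\eta$ independent of $L$. In (8), the last term contributes $O_\eta(L^{b-\kappa})\,s^{-D_{m+1}}$.

First apply (5), (8) and (10) with $\tau\equiv m$ and one fixed $L$. They show that $\limsup s^{D_{m+1}}P<\infty$ at this rate. Since $P\ge P''$ for every $L$, this limit superior bounds every $K^{(L)}$. Hence $K_{m+1}(m)<\infty$.

Now return to the given sequence. In (5), (8) and (10), let $s\to\infty$, then $L\to\infty$, then $\eta\to0$. Both main terms are nonnegative, so their relative errors control the relative error of their sum. This gives
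$$P\sim A_mt_-^\kappa s^{-D_m-\kappa}+K_{m+1}(m)s^{-D_{m+1}}.$$

### Step 4. Reduction when $\kappa\le b$

Define
$$Q=\mathbb E\big(\min(S,s)-t\big)_+^\kappa=\kappa\int_t^s(u-t)^{\kappa-1}\bar F(u)\,du.$$
On $2(1+|t|)\le u\le s$, the integrand is at least $cu^{\kappa-b-1}\ge cs^{\kappa-b}/u$ for a constant $c>0$. Since $s/(1+|t|)\to\infty$,
$$s^{\kappa-b}=o(Q).\tag{11}$$
By (5), it follows that $P''=o(s^{-D_m-\kappa}Q)$.

We claim that $Q_L\sim Q$ for each fixed $L$. The bound $Q_L\le Q$ follows from (9).

For the reverse bound, note that $sY-t\le Ms$, and that $s\mu_1<L$ implies $S>s/L$. Hence
$$\mathbb E(sY-t)_+^\kappa-Q_L\le(Ms)^\kappa\bar F(s/L)=O_L(s^{\kappa-b}).$$
Fix $0<\eta<1$. For $0\le u\le\eta s$, (4) and Lemma 2(2) give
$$\Pr(sY>u)\ge\bar F\big(u/(1-\eta)\big)\ge(1-\eta)^{p(N+m)}\bar F(u).$$
The same bound is trivial for $u<0$. Therefore, for large $s$,
$$\mathbb E(sY-t)_+^\kappa\ge\kappa\int_t^{\eta s}(u-t)^{\kappa-1}\Pr(sY>u)\,du\ge(1-\eta)^{p(N+m)}\big(Q-O_\eta(s^{\kappa-b})\big).$$
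Using (11) and letting $\eta\to0$ proves the claim.

Letting $L\to\infty$ in (8) now gives
$$P\sim A_ms^{-D_m-\kappa}Q.\tag{12}$$

### Step 5. Evaluation of $Q$

Suppose $\kappa<b$. By Lemma 2(1), $\mathbb E(S-t)_+^\kappa$ is finite and positive, and
$$\mathbb E(S-t)_+^\kappa-Q=\kappa\int_s^\infty(u-t)^{\kappa-1}\bar F(u)\,du=O(s^{\kappa-b})=o(Q).$$
With (12), this proves the first formula.

Suppose $\kappa=b$. Put $u_0=1+|t|$ and $\Lambda=\ln(s/u_0)\to\infty$. Split the integral for $Q$ at $u_0$.

* On $[u_0,s]$ we have $(u-t)^{b-1}=u^{b-1}+O(u_0u^{b-2})$. The function $u^b\bar F(u)$ is bounded and tends to $c_m$. So the main term contributes $(bc_m+o(1))\Lambda$. The error term contributes $O(u_0\int_{u_0}^\infty u^{-2}du)=O(1)$.
* If $t\ge0$, the interval $[t,u_0]$ contributes at most $1$.
* If $t<0$, the interval $[t,0]$ contributes exactly $t_-^b$. The interval $[0,u_0]$ contributes at most $b(2u_0)^{b-1}\mathbb ES$, and $\mathbb ES<\infty$ because $b\ge2$. This contribution is $O(1+t_-^{b-1})=o(t_-^b+\Lambda)$.

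Thus $Q\sim t_-^b+bc_m\Lambda$. Since $D_m+b=D_{m+1}$, (12) gives the second formula. ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Rayleigh fading at large $s$.** We claim that $P\asymp F$, uniformly in $\tau$, for all $s$ at least some $s_0\ge1$.

If not, there is a sequence with $s\to\infty$ and $|\ln(P/F)|\to\infty$. Pass to a subsequence on which the nearest integer $m$ is constant, $\tau\to\tau_0$, and $s\tau$ converges in $[0,\infty]$. Theorem 2 gives a contradiction in every case.

* If $m<m_0$, part (a) gives $P\asymp1$, since $D_{m_0}=0$.
* If $m=m_0=0$, part (a) or (d) gives $P\asymp(1+s\tau)^{-D_1}$.
* If $m=M$, part (a) or (b) gives $P\asymp((M-\tau)/s)^{MN}$.
* If $m$ is critical and $\tau_0\ne m$, part (a) applies. Both $P$ and $F$ have order $s^{-D_m}$ when $\tau_0<m$, and order $s^{-D_{m+1}}$ when $\tau_0>m$.
* If $m$ is critical and $\tau_0=m$, put $\Delta=(1+|t|)/s\to0$. The integral in $F$ has order $\Delta^{\kappa-b}$, $\ln(1/\Delta)$ or $1$, according as $\kappa<b$, $\kappa=b$ or $\kappa>b$. This matches part (c). For $\kappa<b$ we use
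$$\mathbb E(S_m-t)_+^\kappa\asymp t_-^\kappa+(1+|t|)^{\kappa-b}\qquad(t\in\mathbb R).$$
Indeed, by Lemma 2(1), both sides have order $1+t_-^\kappa$ for $t\le1$, and order $t^{\kappa-b}$ for $t\ge1$.

**Changing the fading law.** Let $\mathcal O_{s,\tau}\subset\mathbb C^{N\times M}$ be the outage set. Replacing $H$ by $\beta H$ with $0\le\beta\le1$ increases $\Sigma$ in the positive semidefinite order. So $\mathcal O_{s,\tau}$ is star-shaped about $0$.

Let $v_{s,\tau}(r)$ be the volume of $\mathcal O_{s,\tau}\cap\{\|H\|_F\le r\}$. Then $v_{s,\tau}(r)$ is nondecreasing in $r$, and $v_{s,\tau}(r)/r^{2MN}$ is nonincreasing. Hence
$$\min(1,r^{2MN})\,v_{s,\tau}(1)\le v_{s,\tau}(r)\le\max(1,r^{2MN})\,v_{s,\tau}(1).\tag{13}$$

Let $f$ be admissible, with $f\ge c>0$ on the ball of radius $r_0$. For $0<y<\bar f(0)$, the set $\{H:\bar f(\|H\|_F)>y\}$ is a ball of some radius $r(y)$. The layer-cake formula and (13) give
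$$c\,v_{s,\tau}(r_0)\le P\le\int_0^{\bar f(0)}v_{s,\tau}(r(y))\,dy\le v_{s,\tau}(1)\int_0^{\bar f(0)}\big(1+r(y)^{2MN}\big)\,dy.$$
The last integral is finite, because $\bar f(\|H\|_F)$ is bounded and integrable.

Thus $P\asymp v_{s,\tau}(1)$, uniformly in $(s,\tau)$, for every admissible law. The i.i.d. Rayleigh law is admissible, so the estimate for $s\ge s_0$ transfers to all admissible laws.

**The range $1\le s\le s_0$.** We have $\mathcal O_{s,\tau}=\sqrt{s_0/s}\;\mathcal O_{s_0,\tau}$. So (13) gives $v_{s,\tau}(1)\asymp v_{s_0,\tau}(1)$ uniformly on this range. Also $F(s,\tau)\asymp F(s_0,\tau)$, directly from the definition. In the critical case, note that the lower limit of the integral stays in $[1/s_0,3/2]$. This proves Theorem 3. ∎

**Proof of Corollary 4.** At $\tau=m$,
$$F=s^{-D_{m+1}}\int_{1/s}^2y^{\kappa-b-1}dy.$$
This has order $s^{-D_m-\min(\kappa,b)}$, with an extra factor $\ln s$ exactly when $\kappa=b$. The first statement follows, since $D_m+\kappa=2D_m+h$ and $D_m+b=D_{m+1}$.

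Along $R=R_m\pm\rho^{-\theta}$ we have $|\tau-m|\asymp s^{-\theta}$. The second term of $F$ then has decay exponent $D_{m+1}-(b-\kappa)_+\min(\theta,1)$. For the minus sign, $\tau>m$ and the first term vanishes. For the plus sign, the first term has exponent $D_m+\theta\kappa$, and the smaller of the two exponents is $D_m+\min(\theta\kappa,\kappa,b)$. ∎
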